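# Dynamical localization for Delone–Anderson operators up to the scattering threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Delone–Anderson operators whose impurities have a large radius $R$ of relative denseness. In dimension $d\ge3$ we prove dynamical localization up to the energy $(1-o(1))\,\bar a R^{-d}$, where $\bar a$ is the mean capacity of one impurity. In dimension two we reach energies of order $R^{-2}/\ln R$, with the constant $2\pi$ if the couplings are almost surely positive. No regularity of the single-site distribution is assumed. We also prove a Lifshitz-tail bound with the optimal power of $R$, and show that the Lifshitz regime ends at this threshold.

*Keywords:* Delone sets, random Schrödinger operators, Lifshitz tails, scattering length, multi-scale analysis.

## 1. Introduction

Random Schrödinger operators have been known for decades to be localized near the bottom of their spectrum. Much less is known about how far the localized region extends. This paper addresses the question for a dilute aperiodic medium. We show that localization holds up to an energy that depends on the positions of the impurities only through their density.

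We first fix the model. Let $\Lambda_L(x)$ be the open, axis-parallel cube of side $L$ centred at $x\in\mathbb R^d$, and let $\Lambda_L:=\Lambda_L(0)$. We put $\Gamma:=(\mathbb Z+\frac12)^d$ and $\chi_x:=\chi_{\Lambda_1(x)}$. For a set, $|\cdot|$ denotes cardinality or volume.

**Definition 1.1.** A set $D\subset\mathbb R^d$ is an *$(r,R)$-Delone set* if every open cube of side $r$ contains at most one of its points and every closed cube of side $R$ contains at least one. It has *uniform density one* if $L^{-d}|D\cap\Lambda_L(x)|\to1$ as $L\to\infty$, uniformly in $x$.

Both properties pass to all elements of the hull $X_D$, the vague closure of the set of translates of $D$. The Delone–Anderson operator on $\mathrm L^2(\mathbb R^d)$ is
$$H_{D^\omega}:=-\Delta+V_{D^\omega},\qquad V_{D^\omega}:=\sum_{p\in D}\omega_pu_p,\qquad u_p:=u(\cdot-p).$$
The following is assumed throughout.

**(A0)** $u^-\chi_{\Lambda_{\epsilon_u}}\le u\le u^+\chi_{\Lambda_{\delta_u}}$ with positive constants $u^\pm,\epsilon_u,\delta_u$.

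**(A1)** The couplings $\omega_p$ are independent with common law $\mathbb P^{(0)}$, and $\{0\}\subsetneq\operatorname{supp}\mathbb P^{(0)}\subset[0,w]$.

Bernoulli couplings are allowed. The spectrum is almost surely $[0,\infty[$. We speak of *dynamical localization* in an interval $I$ if there is $\vartheta>0$ such that, almost surely, the spectrum in $I$ is pure point and
$$\sup_{|f|\le1}\|\chi_xf(H_{D^\omega})\chi_I(H_{D^\omega})\chi_y\|_1\le C_{\omega,y}\,e^{-|x|^\vartheta}\qquad(x,y\in\Gamma).\tag{1.1}$$
Here $\|\cdot\|_1$ is the trace norm and $f$ runs over Borel functions.

We take $R$ large and let $D$ belong to one of two classes.

**(D1)** $D$ is any $(r,R)$-Delone set, with $r$ fixed.

**(D2)** $D=RP$ with $P\in X_{D_0}$, where $D_0$ is a fixed Delone set of uniform density one.

Low-energy localization for Delone–Anderson operators was proved in [BNSS, G, RM]. The size of the interval was estimated by Germinet, Müller and Rojas-Molina [GMR, Thm. 3.9]. For class (D1) and couplings with a bounded continuous density, they obtained dynamical localization up to
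$$E_{LT}(R)=C_1R^{-(d+2+\frac8{3d})}(\log C_2R)^{-2/d}.\tag{1.2}$$
Later work treats Bernoulli couplings on an aperiodic background [MRM] and general band edges [ST], but to our knowledge (1.2) has not been improved. For Bernoulli impurities of small density $\varrho$ on $\mathbb Z^d$, Hoecker-Escuti [HE] reached the energies $\varrho^\alpha$ with $\alpha>2(d+1)/d$. The analogous question at weak coupling is studied in [Kp, El]. On the deterministic side, Stollmann and Stolz [SS] proved ground-state bounds of order $R^{-d}$ for relatively dense obstacles in $d\ge3$.

To describe our results, we define for $d\ge3$ and $t\ge0$ the capacity
$$a(t):=\inf\Big\{\int_{\mathbb R^d}|\nabla f|^2+tu|f|^2:\ f-1\in C_c^\infty(\mathbb R^d)\Big\}.\tag{1.3}$$
It is non-decreasing, and positive for $t>0$ by Sobolev's inequality. For $d=3$ it is $4\pi$ times the scattering length of $-\Delta+tu$. We set $a(t):=2\pi\chi_{]0,\infty[}(t)$ for $d=2$ and $a(t):=\chi_{]0,\infty[}(t)$ for $d=1$. With $\bar a:=\mathbb E\,a(\omega_p)$, the *scattering threshold* is
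$$E_c=E_c(R):=\bar a\,\sigma_RR^{-d},\qquad\sigma_R:=\begin{cases}1,&d\ge3,\\1/\ln R,&d=2,\\1/R,&d=1.\end{cases}\tag{1.4}$$

The paper has two parts. Section 2 identifies $E_c$ as the end of the Lifshitz regime for $d\ge2$. Below $E_c$ the integrated density of states is exponentially small (Theorem 2.1). Above it the rescaled operator is asymptotically free (Theorem 2.2).

Section 3 contains the main result, Theorem 3.1. For $d\ge3$ it replaces (1.2) by $(1-\varepsilon)E_c(R)$, for every law satisfying (A1). In three dimensions the power of $R$ thus improves from $-53/9$ to $-3$. The same statement holds for $d=2$, except that we lose a constant factor if $\mathbb P^{(0)}$ has an atom at zero. The Appendix applies the method to the Bernoulli model of [HE] and reaches energies of order $\varrho$ for $d\geq 3$.

Two losses in the proof of (1.2) have to be removed. The first is the truncation of the couplings in Temple's inequality. We avoid it by spending kinetic energy near each impurity, in the spirit of Dyson's lemma for the dilute Bose gas [Dy, LY]. That many small obstacles act through their capacity is classical [RT, CM]. The second loss is the initial length scale $R^{cR^{4/3}}$, which is forced by the constant in the Wegner estimate. We prove instead that the multi-scale analysis (MSA) of Bourgain and Kenig [BoK], as developed by Germinet and Klein [GK], can be started at a scale polynomial in $R$ (Theorem 3.3).

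## 2. Lifshitz tails and the scattering threshold

Let $\mu$ be an ergodic probability measure on $X_D$. The integrated density of states of [GMR] is
$$\nu_D(E)=\frac1{|\Lambda|}\int_{X_D}\mathbb E\operatorname{tr}\big(\chi_\Lambda\chi_{]-\infty,E]}(H_{P^\omega})\chi_\Lambda\big)\,d\mu(P),$$
for any cube $\Lambda$. At its continuity points and for every $L>0$ it obeys [GMR, Lemma 3.5]
$$\int_{X_D}\mathbb E\,n^{\mathrm D}_{P^\omega,L}(E)\,d\mu(P)\le L^d\nu_D(E)\le\int_{X_D}\mathbb E\,n^{\mathrm N}_{P^\omega,L}(E)\,d\mu(P).\tag{2.1}$$
Here $n^{\mathrm D}$ and $n^{\mathrm N}$ count the Dirichlet and Neumann eigenvalues $\le E$ of $H_{P^\omega}$ on $\Lambda_L$.

In this section and in Theorem 3.1, constants depend only on $\varepsilon,d,u,w,\mathbb P^{(0)}$, and on $r$ or $D_0$.

**Theorem 2.1.** *Let $d\ge2$ and $\varepsilon\in]0,1[$. There are $R_1,C,c>0$ such that for $R\ge R_1$ and $D$ as in (D1) or (D2),*
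$$\nu_D(E)\le CE^{d/2}\exp\big(-cR^{-d}E^{-d/2}\big)\qquad\text{for all }0<E\le(1-\varepsilon)E_c.\tag{2.2}$$

For the complementary statement put $\xi:=E_c^{-1/2}$. The operator $\tilde H_R:=-\Delta+\xi^2V_{D^\omega}(\xi\,\cdot)$ is unitarily equivalent to $E_c^{-1}H_{D^\omega}$.

**Theorem 2.2.** *Let $d\ge2$ and $D=RP$ as in (D2).*

*(i) For fixed $P$ and $R\to\infty$, the operator $\tilde H_R$ converges to $-\Delta+1$ in the strong resolvent sense, in probability.*

*(ii) Let $\mu$ be the dilation of a fixed ergodic measure on $X_{D_0}$, and let $v_d$ be the volume of the unit ball. Then for every $\lambda>1$,*
$$\liminf_{R\to\infty}E_c^{-d/2}\,\nu_D(\lambda E_c)\ge(2\pi)^{-d}v_d\,(\lambda-1)^{d/2}.$$

**Remarks 2.3.** (i) The lattice $R\mathbb Z^d$ belongs to both classes, and $R^{-d}E_c^{-d/2}\to\infty$. Hence the factor $1-\varepsilon$ in (2.2) cannot be replaced by $1+\varepsilon$ in either class.

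(ii) In [GMR, Thm. 3.7] the exponent contains $R^{-d-d^2/2}$ in place of $R^{-d}$. The power $R^{-d}$ is optimal under (A1). Indeed, assume (D2) and $\mathbb P^{(0)}(\{0\})>0$. With probability at least $\exp(-CR^{-d}E^{-d/2})$ the potential vanishes on a given cube of side $\pi\sqrt{d/E}$. So (2.1) gives a lower bound of the same form as (2.2).

### 2.1. Lifshitz tails

The following finite-volume estimate yields both Theorem 2.1 and the initial estimate of the MSA. It leaves one impurity unused, which will later serve as a free site.

**Proposition 2.4.** *Let $d\ge1$ and $\varepsilon\in]0,1[$. There are $\tau\in]0,1[$, $c_0,R_1>0$ and numbers $\gamma_R\ge c_0$ with the following property. Let $R\ge R_1$, let $D$ be as in (D1) or (D2), and let $0<E\le\min\{(1-\varepsilon)E_c,c_0R^{-2}\}$. Then every cube $B$ of side $\ell:=(\tau/E)^{1/2}$ contains a non-random point $p_B\in D$ such that, with probability at least $1-\exp(-\gamma_RR^{-d}E^{-d/2})$,*
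$$\int_B\Big(|\nabla f|^2+\sum_{p\in D\cap B,\ p\ne p_B}\omega_pu_p|f|^2\Big)>E\int_B|f|^2\qquad\text{for all }0\ne f\in H^1(B).\tag{2.3}$$
*If $d=2$ and $\mathbb P^{(0)}(\{0\})=0$, one can take $\gamma_R\to\infty$ as $R\to\infty$.*

For $d\ge2$ we have $R^2E_c\to0$, so the condition $E\le c_0R^{-2}$ is automatic for large $R$. The proof needs two lemmas. Define
$$a_\rho(t):=\inf\Big\{\int_{\Lambda_\rho}|\nabla f|^2+tu|f|^2:\ f\in H^1(\Lambda_\rho),\ \rho^{-d}\!\int_{\Lambda_\rho}f=1\Big\}.$$

**Lemma 2.5.** *For every $t\ge0$ we have $\liminf_{\rho\to\infty}a_\rho(t)/\sigma_\rho\ge a(t)$.*

*Proof.* Let $t>0$, and let $f$ be admissible with energy $q$.

Suppose $d\ge3$. The Sobolev–Poincaré inequality gives $\|f-1\|_{2d/(d-2)}\le C_d\|\nabla f\|_2$, independently of $\rho$. Let $\theta$ equal $1$ for $|x|\le\sqrt\rho$, vanish for $|x|\ge\rho/2$, and be affine in $\ln|x|$ in between. Then $\|\nabla\theta\|_d^d\le C(\ln\rho)^{1-d}\to0$. The function $\tilde f:=1+\theta(f-1)$ equals $f$ on $\operatorname{supp}u$, and Hölder's inequality gives
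$$\|\nabla\tilde f\|_2\le(1+C_d\|\nabla\theta\|_d)\|\nabla f\|_2.$$
By density $\tilde f$ may be used in (1.3), so $a(t)\le(1+o(1))q$.

Suppose $d=2$, and let $\bar f(s)$ be the mean of $f$ over the circle $|x|=s$. By Cauchy–Schwarz,
$$|\bar f(s)-\bar f(\delta_u)|^2\le(2\pi)^{-1}\ln(s/\delta_u)\,q\qquad(\delta_u\le s\le\rho/2).$$
The trace and Poincaré inequalities on the disc of radius $\delta_u$ give $|\bar f(\delta_u)|\le C_t\sqrt q$. The same inequalities on $\Lambda_\rho$ give $|1-\bar f(\rho/2)|\le C\sqrt q$, by scale invariance. Hence $1\le(\sqrt{\ln\rho/2\pi}+C'_t)\sqrt q$.

For $d=1$ use $|1-f(0)|\le\sqrt{\rho q}$ and $|f(0)|\le C_t\sqrt q$. ∎

**Lemma 2.6.** *Let $0<\kappa\le\frac12$. Let a cube $B$ of side $\ell$ contain disjoint cubes $\Lambda_\rho(p_1),\dots,\Lambda_\rho(p_n)$, and let $0\le y_i\le\min\{a_\rho(\omega_{p_i}),\kappa^2\rho^d\ell^{-2}\}$. Then for all $f\in H^1(B)$,*
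$$q:=\int_B\Big(|\nabla f|^2+\sum_i\omega_{p_i}u_{p_i}|f|^2\Big)\ge\frac{\sum_iy_i}{(1+3\kappa)\ell^d}\,\|f\|^2.$$

*Proof.* Let $f_B$ and $f_i$ be the means of $f$ over $B$ and $\Lambda_\rho(p_i)$. The definition of $a_\rho$ gives $\sum y_i|f_i|^2\le q$. Poincaré's inequality gives $\|f-f_B\|^2\le\ell^2q$, and therefore
$$\sum y_i|f_i-f_B|^2\le\kappa^2\ell^{-2}\|f-f_B\|^2\le\kappa^2q.$$
By the triangle inequality, $|f_B|^2\sum y_i\le(1+\kappa)^2q$. Since $n\rho^d\le\ell^d$, we also have $\ell^{-d}\sum y_i\le\kappa^2\ell^{-2}$. Now $\|f\|^2=\ell^d|f_B|^2+\|f-f_B\|^2$ yields
$$\ell^{-d}\Big(\sum y_i\Big)\|f\|^2\le\big((1+\kappa)^2+\kappa^2\big)q\le(1+3\kappa)q.\qquad∎$$

*Proof of Proposition 2.4.* Choose $\kappa\le\frac12$ with $(1-\kappa)^2>(1+3\kappa)(1-\varepsilon)$. There is $b\ge1$, independent of $R$ and $D$, such that every cube of side $\ell\ge bR$ contains $n+1$ disjoint cubes of side $\rho:=R/b$ centred at points of $D$, where
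$$n\ge(1-\kappa)(\ell/R)^d.$$
In case (D1), pack the cube with cubes of side $R+\rho$, and choose a point of $D$ in each concentric closed cube of side $R$. In case (D2) this follows from the uniform discreteness and uniform density of $D_0$. Call the centres $p_B,p_1,\dots,p_n$.

The variables
$$Z_i:=\min\{a_\rho(\omega_{p_i})/\sigma_R,\ a(\omega_{p_i})\}\in[0,a(w)]$$
are independent and identically distributed. Since $\sigma_\rho\ge\sigma_R$, Lemma 2.5 and dominated convergence give $\mathbb EZ_i\to\bar a$ as $R\to\infty$. Put
$$y_i:=\frac{ER^d}{(1-\varepsilon)\bar a}\,Z_i.$$
Then $y_i\le a_\rho(\omega_{p_i})$, because $E\le(1-\varepsilon)E_c$. As $ER^d=\tau b^d\rho^d\ell^{-2}$, we can fix $\tau$ so small that $y_i\le\kappa^2\rho^d\ell^{-2}$. Taking $c_0\le\tau/b^2$ ensures $\ell\ge bR$.

If $\sum Z_i\ge(1-\kappa)\bar an$, Lemma 2.6 gives (2.3). By Hoeffding's inequality this condition fails with probability at most $e^{-cn}$ for large $R$. Moreover, $n\ge\frac12\tau^{d/2}R^{-d}E^{-d/2}$.

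Finally, let $d=2$ and $\mathbb P^{(0)}(\{0\})=0$. Then $a(\omega_p)=\bar a$ almost surely, so $\pi_R:=\mathbb P(Z_i<(1-\kappa/2)\bar a)\to0$. Failure requires at least $\kappa n/2$ such indices $i$, which has probability at most $2^n\pi_R^{\kappa n/2}$. This gives $\gamma_R\to\infty$. ∎

*Proof of Theorem 2.1.* Proposition 2.4 applies to every element of $X_D$. On $\Lambda_\ell$ the second Neumann eigenvalue is at least $\pi^2\ell^{-2}>E$. Thus $n^{\mathrm N}\le1$ always, and $n^{\mathrm N}=0$ on the event (2.3). Now (2.1) gives (2.2) at continuity points. Applying this with $\varepsilon/2$ and using monotonicity of $\nu_D$ gives it everywhere. ∎

### 2.2. Energies above the threshold

We use correctors in the manner of Cioranescu and Murat [CM].

*Proof of Theorem 2.2.* (i) Index the couplings by $P$, so that all operators live on one probability space. Let $\rho:=r_0R/2$, where $r_0$ is the discreteness radius of $D_0$. The balls $B(Rp,\rho)$, $p\in P$, are disjoint.

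Let $f_t$ minimize the integral in (1.3) subject to $f-1\in H^1_0(B(0,\rho))$, with minimum $a^{\mathrm D}_\rho(t)$. Then $0\le f_t\le1$, $(-\Delta+tu)f_t=0$ in the ball, and $a^{\mathrm D}_\rho(t)=\int tuf_t$. Moreover,
$$a_\rho^{\mathrm D}(t)/\sigma_R\to a(t)\quad\text{pointwise and boundedly on }[0,w].\tag{2.4}$$
For $d\ge3$ this follows from (1.3). For $d=2$, the lower bound follows from the circular means in Lemma 2.5, with $\bar f(\rho)=1$. The upper bound follows from the trial function $\ln_+(|x|/\delta_u)/\ln(\rho/\delta_u)$.

The function $h_t:=1-f_t$ is the Dirichlet Green potential of the charge $tuf_t\ge0$, whose mass is at most $C\sigma_R$. Hence
$$|h_t|+\rho|\nabla h_t|\le C\sigma_R\rho^{2-d}\qquad\text{for }\rho/4\le|x|\le\rho/2.$$
Poincaré's inequality gives $\|h_t\|^2\le C\rho^2\sigma_R=o(R^d)$. Let $\theta$ be a smooth cutoff on the scale $\rho$, equal to $1$ for $|x|\le\rho/4$ and to $0$ for $|x|\ge\rho/2$. Then
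$$g_t:=(-\Delta+tu)(1-\theta h_t)=2\nabla\theta\cdot\nabla h_t+h_t\Delta\theta$$
satisfies $|g_t|\le CE_c$ and $\int g_t=a_\rho^{\mathrm D}(t)$. Set
$$W(x):=1-\sum_{p\in P}(\theta h_{\omega_p})(\xi x-Rp),\qquad g(x):=\xi^2\sum_{p\in P}g_{\omega_p}(\xi x-Rp).$$
Then $\tilde H_RW=g$ and $|g|\le C$. Since $R/\xi\to0$, we have $W\to1$ in $\mathrm L^2_{\rm loc}$, and for $\zeta\in C_c(\mathbb R^d)$,
$$\int\zeta g=\Big(\frac R\xi\Big)^d\sum_{p\in P}\zeta\Big(\frac{Rp}\xi\Big)\frac{a^{\mathrm D}_\rho(\omega_p)}{\bar a\sigma_R}+o(1).$$
The mean of the first term tends to $\int\zeta$, by (2.4) and uniform density, and its variance tends to zero. So every sequence $R\to\infty$ has a subsequence along which, almost surely, $g\to1$ weakly in $\mathrm L^2_{\rm loc}$.

For $\varphi\in C_c^\infty(\mathbb R^d)$ we compute
$$(\tilde H_R+1)(W\varphi)-(2-\Delta)\varphi=(g-1)\varphi-2\operatorname{div}\big((W-1)\nabla\varphi\big)+(W-1)(\Delta\varphi+\varphi).$$
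Along the subsequence the right-hand side tends to zero in $H^{-1}$, the first term by Rellich's theorem. As the potential is non-negative, $(\tilde H_R+1)^{-1}$ is a contraction from $H^{-1}$ to $\mathrm L^2$. Hence $(\tilde H_R+1)^{-1}(2-\Delta)\varphi\to\varphi$. The vectors $(2-\Delta)\varphi$ are dense, and (i) follows.

(ii) By scaling, $\xi^d\nu_D(\lambda E_c)$ is the average over $P$ and $\omega$ of $\operatorname{tr}(\chi_{\Lambda_1}\chi_{]-\infty,\lambda]}(\tilde H_R)\chi_{\Lambda_1})$. Let $F\in C_c(\mathbb R)$ with $0\le F\le\chi_{]-\infty,\lambda]}$, and expand the trace in a fixed basis. By (i) and Fatou's lemma, the lower limit is at least $\operatorname{tr}(\chi_{\Lambda_1}F(1-\Delta)\chi_{\Lambda_1})$. Now take the supremum over $F$. ∎

## 3. Dynamical localization for Delone–Anderson operators

We now state the main result.

**Theorem 3.1.** *Let $\varepsilon\in]0,1[$. There are $R_0,c_1>0$ such that the following holds for all $R\ge R_0$ and all $D$ as in (D1) or (D2).*

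*(i) Let $d\ge3$, or let $d=2$ and $\mathbb P^{(0)}(\{0\})=0$. Then $H_{D^\omega}$ exhibits dynamical localization in*
$$[0,(1-\varepsilon)E_c(R)].$$
*Almost surely, every eigenfunction $\psi$ with eigenvalue $E$ in this interval satisfies*
$$\|\chi_x\psi\|\le C_\psi\exp\big(-(1-\varepsilon)\sqrt{E_c-E}\;|x|\big).$$

*(ii) Let $d\le2$. Then $H_{D^\omega}$ exhibits dynamical localization in $[0,c_1R^{-2}(\ln R)^{-2/d}]$.*

**Remarks 3.2.** (i) The theorem applies to every element of $X_D$. In every dimension it improves (1.2) by a power of $R$. No optimality is claimed for $d=1$.

(ii) Below $(1-\varepsilon)E_c$, eigenfunctions decay on the length $\xi=E_c^{-1/2}$. By Theorem 2.2(i), wave packets above $E_c$ in class (D2) move ballistically over any fixed multiple of $\xi$ as $R\to\infty$. The threshold is sharp in this sense and in that of Remark 2.3(i). We do not exclude localization above $E_c$ on longer scales.

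(iii) If $\mathbb P^{(0)}$ has a bounded density, a uniform Wegner estimate holds at all energies [Kl, Thm. 1.5, Rem. 1.6]. Proposition 3.8, applied to the translates of $D$, verifies the initial condition of the bootstrap MSA of [RM] at arbitrarily large scales. In that case strong Hilbert–Schmidt dynamical localization in the sense of [RM] holds on the same intervals.

Theorem 3.1 follows from Proposition 2.4 and the next criterion. Its point is that all hypotheses are polynomial in one parameter $N$. We write $H_\Lambda$ for the Dirichlet restriction of $H_{D^\omega}$ to a cube $\Lambda$, and $G_\Lambda(E):=(H_\Lambda-E)^{-1}$.

**Theorem 3.3.** *There are $A=A(d)$ and $N_0=N_0(d,r,u,w)$ with the following property. Let $D$ be a Delone set with discreteness radius $r$, let $S\subset D$, $N\ge N_0$, $E_*\le1$ and $0<E_1\le E_*-1/N$. Assume:*

**(H1)** *Every closed cube of side $N$ meets $S$.*

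**(H2)** *$\mathbb P(\omega_p\ge\omega_{p'}+1/N)\ge1/N$ for $p\ne p'$.*

**(H3)** *For every cube $\Lambda$ of side at most $N^A$, with probability at least $1-N^{-Ad}$, the operator $H_\Lambda$ with the couplings on $S$ set to zero is bounded below by $E_*$.*

*Then $H_{D^\omega}$ exhibits dynamical localization in $[0,E_1]$. Almost surely, its eigenfunctions there satisfy $\|\chi_x\psi\|\le C_\psi e^{-m|x|}$ with $m:=\sqrt{E_*-E_1}-1/N$.*

*Proof of Theorem 3.1.* In case (i) take $E_*:=(1-\varepsilon^2)E_c$ and any $0<E_1\le(1-\varepsilon)E_c$. In case (ii) take $E_*:=2E_1:=2c_1R^{-2}(\ln R)^{-2/d}$. Put $N:=R^{d+2}$, so that $1/N=o(E_*-E_1)$.

Apply Proposition 2.4 at the energy $E_*$, with $\varepsilon^2$ or $\frac12$, respectively, in place of $\varepsilon$. Tile $\mathbb R^d$ by cubes $B$ of side $\ell=(\tau/E_*)^{1/2}$ and let $S$ be the set of all $p_B$. For large $R$ we have $2\le2\ell\le N$, which gives (H1). Condition (H2) follows from (A1).

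A cube of side at most $N^A$ meets at most $N^{2Ad}$ tiles. Extending Dirichlet functions by zero and summing (2.3) over these tiles, we obtain (H3) provided
$$\gamma_RR^{-d}E_*^{-d/2}\ge3Ad(d+2)\ln R.$$
For $d\ge3$ the left-hand side is at least $cR^{d(d-2)/2}$. For $d=2$ in case (i) it is at least $c\gamma_R\ln R$, and $\gamma_R\to\infty$. In case (ii) it is at least $c_0(2c_1)^{-d/2}\ln R$, which suffices for small $c_1$. So Theorem 3.3 applies.

In case (i) we have $E_*-E_1\ge(1-\varepsilon)(E_c-E_1)$, while $\sqrt{1-\varepsilon}>1-\varepsilon$ and $1/N=o(\sqrt{E_c})$. The decay rate follows by letting $E_1$ run through a countable dense set that includes $(1-\varepsilon)E_c$. ∎

The rest of this section proves Theorem 3.3. The scheme is that of [BoK, GK]: free sites, unique continuation, Sperner's theorem, nested bad cubes and two reductions of the set of energies. We record the free sites through frozen regions, following Ding and Smart [DS], and use a Bernoulli decomposition as in [AGKW]. We give the whole argument, because we need its dependence on $N$ and cannot use a lattice structure.

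### 3.1. The multi-scale analysis

Here $C,c$ depend only on $d,r,u,w$, and all inequalities hold once $N_0$ is large. Let $\beta:=0.995$ and $M:=40$. Let $K=K(d)$ be the integer fixed in Lemma 3.6. Define
$$L_0:=6\lceil N^{1000K}\rceil,\qquad L_{k+1}:=L_k\lceil L_k^{0.35}\rceil,\qquad\eta_k:=e^{-L_k^\beta},$$
$$m_0:=\sqrt{E_*-E_1}-\tfrac1{4N},\qquad m_{k+1}:=m_k-15L_k^{\beta-1}.$$
Then $L_k^{1.35}\le L_{k+1}\le2L_k^{1.35}$ and $1\ge m_k\ge m+\frac1{2N}\ge\frac1N$. With $A:=1001K2^M$ we have $L_M\le N^A$. We fix an energy $E\in I:=[0,E_1+N^{-2}]$.

A cube is *$k$-aligned* if its corners lie in $\frac12L_k\mathbb Z^d$ and its side is at least $L_k$. It is a *$k$-cube* if moreover its side equals $L_k$. A $k$-cube $Q\subset\Lambda$ *surrounds* $x$ in $\Lambda$ if $x\in Q$ and $\operatorname{dist}(x,\Lambda\setminus Q)\ge L_k/4$. If $\Lambda$ is $k$-aligned or $\Lambda=\mathbb R^d$, each of its points is surrounded by some $k$-cube.

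A $k$-cube $Q$ is *regular* if, for all $|E'-E|\le\eta_k$, the resolvent $G_Q(E')$ exists and
$$\|\chi_xG_Q(E')\chi_y\|\le\exp(L_k^\beta-m_k|x-y|)\qquad(x,y\in\Gamma\cap Q).$$

**Lemma 3.4.** *Let $\Lambda$ be $k$-aligned and $\psi\in\operatorname{dom}H_\Lambda$, or let $\Lambda=\mathbb R^d$ and $\psi\in H^2_{\rm loc}$. Let $|E'-E|\le\eta_k$. Let $Y\subset\Gamma\cap\Lambda$ be a finite set, each point of which is surrounded by a regular $k$-cube on which $(H_{D^\omega}-E')\psi=0$. Then for $x\in Y$,*
$$\|\chi_x\psi\|\le\eta_k\max_{z\in\Gamma\cap\Lambda,\ |z-x|\le L_k}e^{-m_{k+1}|x-z|}\|\chi_z\psi\|,\tag{3.1}$$
$$\|\chi_x\psi\|\le\max_{z\in\partial Y}e^{-m_{k+1}|x-z|}\|\chi_z\psi\|,\tag{3.2}$$
*where $\partial Y$ consists of the points of $(\Gamma\cap\Lambda)\setminus Y$ within distance $L_k$ of $Y$, and $\max\emptyset:=0$.*

*Proof.* Let $Q$ be such a cube for $x$. Let $\theta$ be a smooth cutoff, equal to $1$ on $B(x,0.22L_k)$ and supported in $B(x,0.23L_k)$. Then $\theta\psi=G_Q(E')[-\Delta,\theta]\psi$. Caccioppoli's inequality, which holds up to a Dirichlet boundary, bounds $\|\chi_z\nabla\psi\|$ by $C\|\chi_{\Lambda_3(z)}\psi\|$. Hence
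$$\|\chi_x\psi\|\le CL_k^de^{L_k^\beta}\max_{L_k/5\le|z-x|\le L_k/4}e^{-m_k|x-z|}\|\chi_z\psi\|.$$
In this range $(m_k-m_{k+1})|x-z|\ge3L_k^\beta$, which proves (3.1).

For (3.2), maximize $e^{-m_{k+1}|x-z|}\|\chi_z\psi\|$ over $z\in Y\cup\partial Y$. By (3.1) and the triangle inequality, a positive maximum cannot be attained in $Y$. ∎

We also need to count eigenvalues. Suppose every normalized eigenfunction of $H_\Lambda$ with eigenvalue in a set $J\subset]-\infty,2]$ satisfies $\|\chi_U\psi\|^2\ge\frac12$. Domination by the free heat kernel then gives
$$\operatorname{tr}\chi_J(H_\Lambda)\le2e^2\operatorname{tr}(\chi_Ue^{-H_\Lambda}\chi_U)\le C|U|.\tag{3.3}$$

Next we define frozen regions $F_k=F_k(\omega)\subset\mathbb R^d$ for all $\omega\in[0,w]^D$, starting with $F_k:=\emptyset$ for $k\le M$. Given $F_k$, the *free sites* are $S_k:=S\setminus F_k$. Let $\Omega_k(\omega)$ be the set of $\omega'\in[0,w]^D$ that agree with $\omega$ outside $S_k$.

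A $k$-cube is *good* if it is regular for every $\omega'\in\Omega_k(\omega)$, and *bad* otherwise. A $(k+1)$-cube is *sparse* if it contains at most $K$ bad $k$-cubes. For $k\ge M$, we obtain $F_{k+1}$ from $F_k$ by adding, for every bad $k$-cube contained in a sparse $(k+1)$-cube, the concentric cube of side $L_{k+1}^\beta$.

Regularity is a closed condition on $E$ and finitely many couplings. So all these notions are jointly measurable in $(E,\omega)$.

**Lemma 3.5.** *(i) If $\omega'\in\Omega_k(\omega)$, then $\omega$ and $\omega'$ have the same sets $F_j$ and the same bad $j$-cubes for all $j\le k$.*

*(ii) Whether a $k$-cube is bad depends only on the couplings within $\ell^\infty$-distance $2L_k$ of it.*

*(iii) Every cube of side $L_k$ contains at least $c(L_k/N)^d$ points of $S_k$.*

*Proof.* (i) We use induction on $j\le k$. Suppose $F_j(\omega')=F_j(\omega)$. Since $\omega'\in\Omega_k(\omega)\subset\Omega_j(\omega)$, we get $\Omega_j(\omega')=\Omega_j(\omega)$. So the bad $j$-cubes agree, and therefore so does $F_{j+1}$.

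(ii) The part of $F_{k+1}$ within distance $\delta_u$ of a $(k+1)$-cube is determined by the bad $j$-cubes, $j\le k$, that lie within distance $\delta_u+L_{j+1}^\beta+L_{j+1}$ of it. The claim follows by induction, since $\delta_u+L_{k+1}^\beta+L_{k+1}+2L_k\le2L_{k+1}$.

(iii) The cube contains $\lfloor L_k/2N\rfloor^d$ disjoint closed cubes of side $N$, each meeting $S$. For $j\le k$ it meets at most $CK(L_k/L_j)^d$ of the cubes added to form $F_j$. Each of these meets at most $C(L_j^\beta/N)^d$ of the small cubes. So $F_k$ meets a fraction at most $CK\sum_jL_j^{(\beta-1)d}\le\frac12$ of the small cubes. ∎

We will prove
$$\mathbb P(Q\text{ is bad})\le L_j^{-0.36d}\qquad\text{for every $j$-cube }Q.\tag{3.4}$$
For $k\ge M$, call a family $\mathcal Q$ of $k$-cubes *tame* if at most $K$ members are bad and every $j$-cube with $k-M<j\le k$ contained in a member is sparse. Consider all chains $Q_k\supset\dots\supset Q_{k-M}$ in which $Q_k\in\mathcal Q$ and each $Q_j$ is a bad $j$-cube. The union of their last members is the *core* of $\mathcal Q$. The core of a tame family has volume at most $K^{M+1}L_{k-M}^d$.

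**Lemma 3.6.** *(i) There is $K=K(d)$ such that, if (3.4) holds for $j\le k$, any given family of $k$-cubes inside a cube of side $20L_{k+1}$ is tame with probability at least $1-L_{k+1}^{-3d}$.*

*(ii) Let $\Lambda$ be $k$-aligned and let $\psi$ be a normalized eigenfunction of $H_\Lambda$ with eigenvalue within $\eta_k$ of $E$. If $x\in\Gamma\cap\Lambda$ is surrounded by a member of $\mathcal Q$ and lies outside the core, then $\|\chi_x\psi\|\le\eta_{k-M}$.*

*Proof.* (i) Among more than $K$ distinct $j$-cubes there are $n:=\lceil K/C_d\rceil$ at mutual $\ell^\infty$-distance greater than $4L_j$. By Lemma 3.5(ii), a cube of side $20L_{j+1}$ therefore contains more than $K$ bad $j$-cubes with probability at most
$$\big(C'_dL_j^{0.35d}L_j^{-0.36d}\big)^n\le L_j^{-n/200}.$$
Choose $K$ with $n/200\ge5d\,2^{M+1}$. For $j\ge k-M$ the bound is then at most $L_{k+1}^{-5d}$. At most $CL_{k+1}^d$ cubes have to be tested.

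(ii) Start from the member $Q_k$ that surrounds $x$, and choose successively a $j$-cube $Q_j$ surrounding $x$ in $Q_{j+1}$. Each $Q_j$ surrounds $x$ in $\Lambda$, and one with $j\ge k-M$ is good. Apply (3.1) to it. ∎

The last ingredient is quantitative unique continuation, which we need only for exact solutions.

**Theorem 3.7** ([BKl, Thm. 3.2], as stated in [Kl, Thm. 2.1]). *Let $O\subset\mathbb R^d$ be open, and let a real $\psi\in H^2(O)$ solve $-\Delta\psi+V\psi=0$ with real $V$ and $\|V\|_\infty\le v$. Let $\Theta\subset O$ be bounded and measurable with $\|\chi_\Theta\psi\|>0$. Let $x_0\in O\setminus\overline\Theta$ satisfy $s:=\sup_{y\in\Theta}|y-x_0|\ge1$ and $B(x_0,6s+2)\subset O$. Then for $0<\delta\le\min\{\operatorname{dist}(x_0,\Theta),\frac12\}$,*
$$\|\chi_{B(x_0,\delta)}\psi\|^2\ge(\delta/s)^{C_d(1+v^{2/3})\left(s^{4/3}+\log(\|\chi_O\psi\|/\|\chi_\Theta\psi\|)\right)}\,\|\chi_\Theta\psi\|^2.$$

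**Proposition 3.8.** *Under the hypotheses of Theorem 3.3, the bound (3.4) holds for all $j\ge0$ and all $E\in I$.*

*Proof.* Let $j\le M$ and let $Q$ be a $j$-cube. On the event in (H3) we have $H_Q\ge E_*$ for all values of the couplings on $S$. For $|E'-E|\le\eta_j$ we have $E_*-E'-m_0^2\ge N^{-2}$, because $E_*-E_1\ge1/N$. With $\phi:=m_0|\cdot-y|$, Agmon's identity gives
$$\operatorname{Re}\langle e^{2\phi}\psi,(H_Q-E')\psi\rangle\ge N^{-2}\|e^\phi\psi\|^2.$$
Hence $\|\chi_xG_Q(E')\chi_y\|\le CN^2e^{-m_0|x-y|}$, and $Q$ is good. This proves (3.4) for $j\le M$.

Now let $k\ge M$, assume (3.4) for $j\le k$, and fix a $(k+1)$-cube $\Lambda$. Write
$$\ell:=L_k,\qquad L:=L_{k+1},\qquad\eta:=e^{-L^{0.99}},\qquad J:=[E-\eta_k,E+\eta_k].$$
Note that $\eta_{k+1}\le\eta\le\eta_k^2$. Let $\mathcal T$ be the event that the family of all $k$-cubes in $\Lambda$ is tame. On $\mathcal T$, let $B_1,\dots,B_n$ with $n\le K$ be its bad members.

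*Step 1: a Wegner estimate.* We claim that
$$\mathbb P\big(\mathcal T\text{ and }\operatorname{dist}(E,\operatorname{spec}H_\Lambda)\le3\eta\big)\le CL^{-0.368d}.\tag{3.5}$$
Condition on $S_k\cap\Lambda$ and on the collections of bad $j$-cubes in $\Lambda$ for $j\le k$. These data take finitely many values and determine $\mathcal T$. By Lemma 3.5(i), the conditioning event is invariant under changes of the couplings in $S_k\cap\Lambda$. Those couplings therefore keep their product law and remain independent of all others.

Suppose $\mathcal T$ holds. For any values of these couplings, (3.1) shows that a normalized eigenfunction $\psi$ of $H_\Lambda$ with eigenvalue in $J$ satisfies
$$\|\chi_x\psi\|\le\eta_k\qquad\text{for }x\notin B_1\cup\dots\cup B_n.\tag{3.6}$$
If $n=0$ there is no such eigenfunction. Otherwise $\|\chi_{B_i}\psi\|^2\ge1/(2K)$ for some $i$.

Choose disjoint cubes $B'_1,\dots,B'_n\subset\Lambda$ of side $\ell$, at distance at least $\ell$ from $\partial\Lambda$ and from $\bigcup B_i$, with $\operatorname{dist}(B_i,B'_i)\le C\ell$. This is possible because $n\le K$ and $L/\ell$ is large. By Lemma 3.5(iii) there are $n_0\ge c(\ell/N)^d$ disjoint sets $T_1,\dots,T_{n_0}\subset S_k$, each consisting of one point from every $B'_i$.

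Let $T$ be their union, and condition also on all couplings outside $T$. Let $\lambda_1(t)\le\lambda_2(t)\le\dots$ be the eigenvalues of $H_\Lambda$ as functions of the couplings $t\in[0,w]^T$. For every $t$ and every normalized eigenfunction with eigenvalue in $J$,
$$\sum_{p\in T}\langle\psi,u_p\psi\rangle\le CL^d\eta_k^2,\qquad\sum_{p\in T_\alpha}\langle\psi,u_p\psi\rangle\ge\eta^{1/2}\quad(1\le\alpha\le n_0).\tag{3.7}$$
The upper bound follows from (3.6). For the lower bound we may assume $\psi$ real. Extend $\psi$ by odd reflections and the potential by even reflections. Apply Theorem 3.7 with $\Theta=B_i$ as above, $x_0\in T_\alpha\cap B'_i$, and $O$ a ball of radius $C\ell$. This gives the lower bound $\exp(-C\ell^{4/3}\ln\ell)$, which exceeds $\eta^{1/2}$ because $0.99\cdot1.35>4/3$.

Along a segment in $[0,w]^T$ each $\lambda_i$ is Lipschitz. By analytic perturbation theory its derivative equals, almost everywhere, $\sum_p\dot t_p\langle\psi,u_p\psi\rangle$ for a corresponding normalized eigenfunction.

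Call $i$ *relevant* if $|\lambda_i(t)-E|\le3\eta$ for some $t$. Since $3\eta+CwL^d\eta_k^2<\eta_k$, the upper bound in (3.7) shows that a relevant $\lambda_i$ stays in $J$ on all of $[0,w]^T$. Lemma 3.6(ii) and (3.3), applied at $t=0$ with $U$ the core, show that there are at most $CL_{k-M}^d\le CL^{0.001d}$ relevant indices. By the lower bound in (3.7), raising all couplings in one $T_\alpha$ by at least $1/N$ raises a relevant $\lambda_i$ by at least $\eta^{1/2}/N>6\eta$.

Generate the couplings in each $T_\alpha$ by drawing two independent samples $t',t''$ and selecting one of them with a fair coin. Call $\alpha$ *active* if $t''_p\ge t'_p+1/N$ for all $p\in T_\alpha$. By (H2), the number $n_a$ of active indices is binomial with success probability at least $N^{-K}$.

Fix all samples and the coins of the inactive indices. For a relevant $i$, the outcomes of the remaining coins with $|\lambda_i-E|\le3\eta$ form an antichain in $\{0,1\}^{n_a}$. By Sperner's theorem their probability is at most $2^{-n_a}\binom{n_a}{\lfloor n_a/2\rfloor}\le(1+n_a)^{-1/2}$. Finally,
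$$\mathbb E(1+n_a)^{-1/2}\le\big(\mathbb E(1+n_a)^{-1}\big)^{1/2}\le(N^{-K}n_0)^{-1/2}\le CN^{Kd}\ell^{-d/2}\le CL^{0.001d-0.37d}.$$
Summing over the relevant indices proves (3.5).

By (3.5) and Lemma 3.6(i), it remains to show that $\Lambda$ is good whenever $\mathcal T$ holds and $\operatorname{dist}(E,\operatorname{spec}H_\Lambda)>3\eta$. Fix such an $\omega$, and let $\omega'\in\Omega_{k+1}(\omega)$.

*Step 2: stability of the gap.* The segment from $\omega$ to $\omega'$ lies in $\Omega_k(\omega)$, so good $k$-cubes stay regular along it. As $\Lambda$ is sparse, the potential changes only on unit cubes at distance at least $L^\beta/4$ from $\bigcup B_i$.

Apply (3.2) with $Y=(\Gamma\cap\Lambda)\setminus\bigcup B_i$, and use $m_{k+1}\ge L^{-0.001}$. On each of these unit cubes, a normalized eigenfunction with eigenvalue in $J$ has norm at most $\exp(-L^{0.994}/4)$. So eigenvalues in $J$ move with speed less than $\eta$ when the segment is traversed in unit time. At $\omega'$ we obtain $\operatorname{dist}(E,\operatorname{spec}H_\Lambda)\ge2\eta$. Hence $\|G_\Lambda(E')\|\le1/\eta$ for $|E'-E|\le\eta_{k+1}$.

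*Step 3: decay.* We work at $\omega'$ and such an $E'$. Let $\psi:=G_\Lambda(E')\chi_yf$ with $\|f\|=1$, put $h:=L^{0.993}$, and define
$$\Phi(s):=\max\{\|\chi_z\psi\|:\ z\in\Gamma\cap\Lambda,\ |z-y|\ge s\}.$$
This function is non-increasing and bounded by $1/\eta$. Call a radius $s\geq 0$ *exceptional* if $s\le\sqrt d\,\ell$ or if the sphere $|\cdot-y|=s$ meets some $B_i$. We claim that if $0\le s_1<s_2$ and $]s_1,s_2[$ contains no exceptional radius, then
$$\Phi(s_2)\le e^{3h-m_{k+1}(s_2-s_1)}\,\Phi(s_1).\tag{3.8}$$

This is trivial if $s_2-s_1\le3h$. Otherwise let $\theta$ be a smooth cutoff, equal to $0$ for $|\cdot-y|\le s_2-2h$ and to $1$ for $|\cdot-y|\ge s_2-2h+1$. Then $\theta\psi=G_\Lambda(E')[-\Delta,\theta]\psi$. By Caccioppoli's inequality,
$$\Phi(s_2)\le CL^d\eta^{-1}\max\big\{\|\chi_x\psi\|:\ \big||x-y|-s_2+2h\big|\le C\big\}.$$
We bound the maximum by (3.2) with $Y=\{x\in\Gamma\cap\Lambda:s_1+\ell<|x-y|<s_2\}$, and obtain
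$$\Phi(s_2)\le CL^d\eta^{-1}\Big(e^{-m_{k+1}(s_2-s_1-2h-\ell)}\,\Phi(s_1)+e^{-2m_{k+1}h}\,\Phi(s_2)\Big).$$
Since $m_{k+1}h\ge L^{0.992}$, the coefficient of $\Phi(s_2)$ on the right is at most $\frac12$. This proves (3.8).

The exceptional radii are covered by $K+1$ intervals of length $\sqrt d\,\ell$. Using (3.8) between these intervals and monotonicity across them, we get
$$\Phi(s)\le\eta^{-1}e^{Ch-m_{k+1}s}\le e^{L^\beta-m_{k+1}s}.$$
Thus $\Lambda$ is regular for $\omega'$, and so it is good. ∎

### 3.2. From the multi-scale analysis to localization

We now keep $D$ and $N$ fixed and let $k\to\infty$. By a *generalized eigenfunction* we mean a solution $\psi\in H^2_{\rm loc}$ of $H_{D^\omega}\psi=E\psi$ with $E\in[0,E_1]$ and $\|\langle\cdot\rangle^{-d}\psi\|=1$, where $\langle x\rangle:=(1+|x|^2)^{1/2}$. In particular, $\|\chi_x\psi\|\le C\langle x\rangle^d$. Such a solution exists for spectrally almost every $E\in[0,E_1]$ [Si, Sect. C.5].

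Put $\Sigma_k:=I\cap\operatorname{spec}H_{\Lambda_{7L_k}}$. By (3.3), $|\Sigma_k|\le CL_k^d$.

**Lemma 3.9.** *Almost surely, for all large $k$, every generalized eigenfunction with $\|\chi_{\Lambda_{L_k}}\psi\|\ge\eta_{k-3}$ satisfies $\operatorname{dist}(E,\Sigma_k)\le\eta_k/2$.*

*Proof.* Let $L:=L_k$. Let $\Sigma^{(0)}\subset I$ be a non-random $\frac12\eta_{k-3}$-dense set with at most $C/\eta_{k-3}$ elements. For $i=1,2,3$ put $\Sigma^{(i)}:=I\cap\operatorname{spec}H_{\Lambda_{(2i+1)L}}$.

Fix $i\in\{1,2,3\}$ and set $j:=k-4+i$, $s:=L_{j+1}^{0.999}$ and $n:=\lceil L/(10s)\rceil$. Tile $\mathbb R^d$ by closed cubes of side $s$. Given an energy $E_0\in I$, call a tile *marked* if a $j$-cube that is bad at $E_0$ meets its $2s$-neighbourhood. This has probability at most $CL_j^{-0.01d}$, and the marks have range of dependence at most $Cs$.

Consider the event that a chain of $n$ distinct, successively touching marked tiles starts within $\ell^\infty$-distance $2s$ of $\partial\Lambda_{2iL}$. Its probability is at most
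$$CL^d3^{dn}\big(CL_j^{-0.01d}\big)^{cn}\le L^de^{-n}.$$
It depends only on the couplings within $\ell^\infty$-distance $L/4$ of $\partial\Lambda_{2iL}$, so it is independent of $\Sigma^{(i-1)}$.

For $i=1$ we have $n\ge L_{k-3}^{1.1}/10$. For $i=2,3$ we have $n\ge L^{0.001}/10$ and $|\Sigma^{(i-1)}|\le CL^d$. In each case the union bound over $E_0\in\Sigma^{(i-1)}$ is summable in $k$. Hence, almost surely for large $k$, no such chain exists for any $i$ and any $E_0\in\Sigma^{(i-1)}$.

Now suppose $|E-E_0|\le\eta_j/2$ for some $E_0\in\Sigma^{(i-1)}$, as is the case for $i=1$. Let $U$ be the smallest union of tiles that contains all tiles meeting $\Lambda_{2iL}$ and every marked tile touching $U$. Then $U\subset\Lambda_{(2i+1/2)L}$, and every point of $\partial U$ lies in an unmarked tile.

For $x\in\Gamma$ within a bounded distance of $\partial U$, apply (3.2) at level $j$ with $Y=\Gamma\cap B(x,s)$. This gives $\|\chi_x\psi\|\le CL^de^{-s/N}$. Let $\theta$ be $\chi_U$ mollified on the unit scale. Then
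$$\frac{\|(H_{D^\omega}-E)\theta\psi\|}{\|\theta\psi\|}\le\frac{CL^{2d}e^{-s/N}}{\eta_{k-3}}\le\frac{\eta_{j+1}}2.$$
So $\operatorname{dist}(E,\Sigma^{(i)})\le\eta_{j+1}/2$. Applying this for $i=1,2,3$ in turn proves the lemma. ∎

The set $\Sigma_k$ is too large for a union bound based on (3.4), so we reduce it. Call a sequence $(e_{k-M},\dots,e_i)$ with $i\le k$ *admissible* if $e_j\in\Sigma_j$ and $|e_{j'}-e_j|\le\eta_j$ for all $j<j'$. Let $\Sigma_k^{\rm red}$ be the set of last entries of admissible sequences with $i=k$.

**Lemma 3.10.** *Almost surely, $|\Sigma_k^{\rm red}|\le L_k^{0.001d}$ for all large $k$.*

*Proof.* Let $\mathcal Q_j$ be the family of $j$-cubes in $\Lambda_{20L_{j+1}}\setminus\Lambda_{13L_j}$. By Lemma 3.5(ii), its tameness at a given energy is independent of $\Sigma_j$. By Lemma 3.6(i) and the Borel–Cantelli lemma, almost surely for all large $j$, the family $\mathcal Q_j$ is tame at every energy in $\Sigma_j$.

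Fix an admissible sequence with $i<k$. Let $U$ be the union of $\Lambda_{16L_{k-M}}$ and the cores of $\mathcal Q_j$ at the energies $e_j$, for $k-M\le j\le i$. Then $|U|\le CL_{k-M}^d$.

Let $\psi$ be a normalized eigenfunction of $H_{\Lambda_{7L_{i+1}}}$ whose eigenvalue extends the sequence. A point $x\in(\Gamma\cap\Lambda_{7L_{i+1}})\setminus U$ lies in $\Lambda_{16L_{j+1}}\setminus\Lambda_{16L_j}$ for some $j\in[k-M,i]$. It is therefore surrounded by a member of $\mathcal Q_j$, and Lemma 3.6(ii) gives $\|\chi_x\psi\|\le\eta_{k-2M}$.

By (3.3) the sequence has at most $CL_{k-M}^d$ extensions. Consequently $|\Sigma_k^{\rm red}|\le(CL_{k-M}^d)^{M+1}$. The claim follows from $(M+1)\,1.35^{-M}<0.001$. ∎

*Proof of Theorem 3.3.* There are at most $CL_k^{0.355d}$ $k$-cubes in $\Lambda_{L_k^{1.355}}\setminus\Lambda_{13L_k}$. Whether one of them is bad at a given energy is independent of $\Sigma_k^{\rm red}$. Consider the event that $|\Sigma_k^{\rm red}|\le L_k^{0.001d}$ and one of these cubes is bad at an energy in $\Sigma_k^{\rm red}$. Its probability is at most
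$$CL_k^{(0.001+0.355-0.36)d},$$
which is summable. By Lemma 3.10, almost surely for all large $k$, all these cubes are good at all energies in $\Sigma_k^{\rm red}$.

Fix such a realization for which Lemma 3.9 also holds. Let $k\ge k_0(\omega)$, and let $\psi$ be a generalized eigenfunction with
$$\|\chi_{\Lambda_{L_{k-M}}}\psi\|\ge\eta_{k-M-3}.\tag{3.9}$$
Lemma 3.9 provides $e_j\in\Sigma_j$ with $|E-e_j|\le\eta_j/2$ for $k-M\le j\le k$. This sequence is admissible, so $e_k\in\Sigma_k^{\rm red}$.

Apply (3.2) with $Y=\Gamma\cap(\Lambda_{L_k^{1.354}}\setminus\Lambda_{16L_k})$. Since $L_{k+1}^{1.001}=o(L_k^{1.354})$ and $m_{k+1}\ge m+\frac1{2N}$, we obtain
$$\|\chi_x\psi\|\le CL_k^{2d}e^{-m_{k+1}(|x|-CL_k)}\le e^{-m|x|}\qquad\text{for }L_k^{1.001}\le|x|\le L_{k+1}^{1.001}.\tag{3.10}$$
Each fixed generalized eigenfunction satisfies (3.9) for all large $k$, so it decays at rate $m$. Thus spectrally almost every $E\in[0,E_1]$ is an eigenvalue, and the spectrum there is pure point.

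It remains to prove (1.1). Fix $y$, and let $k\ge k_0(\omega)$ be so large that $y\in\Lambda_{L_{k-M}}$. For $x$ in the range of (3.10), either (3.10) holds or (3.9) fails, in which case $\|\chi_y\psi\|\le\eta_{k-M-3}$. In this range $|x|\le L_{k-M-3}^{2^{M+5}}$. With $\vartheta:=2^{-M-7}$ we conclude that
$$\|\chi_x\psi\|\,\|\chi_y\psi\|\le C_{\omega,y}\,e^{-|x|^\vartheta}$$
for all $x\in\Gamma$, uniformly over generalized eigenfunctions.

Let $(\varphi_n)$ be an orthonormal eigenbasis for $[0,E_1]$. The left-hand side of (1.1) is at most
$$\sum_n\|\chi_x\varphi_n\|\,\|\chi_y\varphi_n\|\le C_{\omega,y}\,e^{-|x|^\vartheta}\sum_n\|\langle\cdot\rangle^{-d}\varphi_n\|^2.$$
The last sum is at most $e\operatorname{tr}(\langle\cdot\rangle^{-d}e^{-H_{D^\omega}}\langle\cdot\rangle^{-d})<\infty$. ∎

## Appendix A. Bernoulli impurities of low density

The constant $N_0$ in Theorem 3.3 does not depend on $\mathbb P^{(0)}$. The criterion therefore also covers media that are dilute because most couplings vanish. The next result replaces the energy $\varrho^\alpha$, $\alpha>2(d+1)/d$, of [HE] by the scattering threshold.

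**Theorem A.1.** *Let $d\ge3$, $D=\mathbb Z^d$, $\mathbb P^{(0)}=(1-\varrho)\delta_0+\varrho\delta_1$ and $\varepsilon\in]0,1[$. For all sufficiently small $\varrho>0$, the operator $H_{D^\omega}$ exhibits dynamical localization in $[0,(1-\varepsilon)a(1)\varrho]$.*

*Proof.* Choose $\kappa\le\frac12$ so small that
$$E_*:=\frac{(1-\kappa)^{d+2}}{1+3\kappa}\,a(1)\varrho>E_1:=(1-\varepsilon)a(1)\varrho.$$
Put $h:=(\kappa/\varrho)^{1/d}$, $\rho:=\kappa h$, $n:=\lfloor h^{1/4}\rfloor$ and $\ell:=nh$. Tile $\mathbb R^d$ by blocks of side $\ell$, each divided into $n^d$ cells of side $h$. Set aside one cell in each block, and let $S$ consist of the lattice points in these cells.

Call a cell occupied if its concentric cube of side $(1-\kappa)h$ contains a point $p$ with $\omega_p=1$. These events are independent. As $\varrho\to0$ their probabilities tend uniformly to
$$1-\exp(-\kappa(1-\kappa)^d)>\kappa(1-\kappa)^{d+1}.$$
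By Hoeffding's inequality, with probability at least $1-e^{-cn^d}$, at least $\kappa(1-\kappa)^{d+1}n^d$ of the remaining cells of a block are occupied.

Choose one such point $p_i$ in each of these cells. By Lemma 2.5 and $\rho^d\ell^{-2}\to\infty$, Lemma 2.6 applies with $y_i=(1-\kappa)a(1)$. It bounds the quadratic form on the block below by $E_*$, without using the couplings on $S$.

Take $N:=\varrho^{-2}$. For small $\varrho$, conditions (H1) and (H2) hold and $E_1\le E_*-1/N$. Since $e^{-cn^d}$ decays faster than any power of $\varrho$, a union bound over blocks gives (H3). Theorem 3.3 completes the proof. ∎
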